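# The Isomorphism Problem for Orbit-Finite Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem "Are $\mathcal A$ and $\mathcal B$ isomorphic?", where $\mathcal A$ and $\mathcal B$ are infinite structures whose elements are tuples of data values and whose relations are given by first-order formulas. We show that it is decidable for data with equality, for ordered data, and for the random graph. This answers a question of Klin, Lasota, Ochremiak and Toruńczyk. For equality and order we also give elementary upper bounds.

## 1 Introduction

Orbit-finite structures [5], also called *definable structures*, are possibly infinite structures with a finite description. An element consists of a location and a fixed number of registers, which hold values from an infinite data domain. The relations are given by formulas that compare these values. The state space of a register automaton [10] is a typical example. Another is the graph on two-element sets of data values in which disjoint sets are adjacent.

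Many algorithms have been extended from finite to orbit-finite inputs, including constraint solving [12] and equivalence of weighted automata [4]. One basic exception is the *isomorphism problem*: given two descriptions, is there an isomorphism between the structures they describe? Klin, Lasota, Ochremiak and Toruńczyk [13] left its decidability open in 2016, even for data that can only be tested for equality. To our knowledge it has remained open. Two approximations are known to be decidable. One is the existence of an isomorphism that is itself definable [11], which is sufficient but not necessary. The other is the existence of embeddings in both directions [13], which is necessary but not sufficient.

We prove that the isomorphism problem is decidable. For equality and for ordered data it is in 3-NEXPTIME, and in 2-NEXPTIME if the numbers of registers and parameters are fixed. Decidability also holds when the data come from the random graph, or from the random ordered structure of any finite signature. It follows that one can compute the orbits of the automorphism group of a definable structure, and decide which relations are first-order definable in it.

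The usual way to build an isomorphism is a back-and-forth game. Here neither the size of its positions nor the number of its rounds has an obvious bound. Mottet and Quaas [15] face a similar difficulty with the unbounded configurations of unambiguous register automata. They compare register valuations through the *types of pairs* of valuations and merge them until the configuration is *maximally collapsed*. Counting types then leaves a finite space of abstractions to search.

Our argument has a similar outline, but concerns maps between structures. A map that merges as many types of pairs as possible sends every tuple to one whose description, at the current level of quantifier alternation, cannot be enlarged. Counting types of pairs then bounds the number of rounds. To make each round finite, we record it as a table of types, and we play the next round over a *new data domain* built from that table. In [15], merging is justified by unambiguity. Here it is justified by Ramsey's theorem and an extremal argument.

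**Related Literature.** Maps that are described by a table of types are called *canonical*. Bodirsky, Pinsker and Tsankov [3] used them to decide existential and primitive positive definability in reducts of finitely bounded homogeneous Ramsey structures. They asked whether first-order definability is decidable too, and the connection between their question and ours is pointed out in [13]. Our Proposition 7 is in substance the canonisation argument of [3], which appears for definable constraint systems in [12, 13].

Maximal existential types underlie Bodirsky's model-complete cores [2]. Mottet and Pinsker [14] obtain these cores from canonical maps of minimal range, and our Proposition 9 is a variant of their argument. Feller and Pinsker [8] show that such cores are computable. A core does not determine the original structure up to isomorphism, however. Alternating chains of embeddings are Keisler's sandwiches, and the last step in the proof of Proposition 10 is Robinson's test; see [6] for both. The new steps are the bound on the number of rounds and the construction of chains over definable data domains.

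Structures definable with equality alone are $\omega$-stable. Their classification theory includes axiomatisability and effectivity results [7], and may offer another route to that special case. It does not cover ordered data or the random graph, a domain recently studied in [17].

## 2 Main Definitions

Signatures are relational, with symbols of positive arity, and are finite unless stated otherwise. An *ordered $\sigma$-structure* is a $\sigma$-structure with an additional strict linear order $<$. A *$\sigma$-domain* is a countable ordered $\sigma$-structure $D$ with the following *extension property*: if $F$ is a finite, possibly empty, substructure of $D$, and the ordered $\sigma$-structure $F'$ extends $F$ by one point, then the inclusion of $F$ extends to an embedding $F'\to D$.

The elements of $D$ are called *data*. The *atomic type* of a tuple of data is the set of atomic formulas that it satisfies. The following facts are standard [9].

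- **(D1)** For every $\sigma$ there is a $\sigma$-domain. Every isomorphism between finite substructures of two $\sigma$-domains extends to an isomorphism between the domains.
- **(D2)** If $\sigma\subseteq\sigma'$, then every $\sigma$-domain can be expanded to a $\sigma'$-domain.
- **(D3)** Whether a tuple satisfies a first-order formula depends only on its atomic type, and can be computed from that type.

The $\emptyset$-domain is $(\mathbb Q,<)$. Data with equality are obtained by not using the order. If $\sigma$ consists of one binary symbol $E$, then joining $a<b$ whenever $E(a,b)$ holds gives the random graph. A reader interested only in equality and order may take all domain signatures to be empty.

A *definable set over $D$ with $d$ registers* is a quotient $U/{\approx}$. Here $U\subseteq \mathit{Loc}\times D^d$ for a finite set $\mathit{Loc}$ of *locations*. Both $U$ and the equivalence relation $\approx$ are given by first-order formulas, one for each choice of locations. The elements of $U$ are called *representatives*.

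A relation on definable sets is *definable* if it is given in the same way on representatives. A map is definable if its graph is. A *definable structure* is a definable set with finitely many definable relations. Formulas contain no data values unless we say "with parameters". Parameters are given to an algorithm by their atomic type.

The group $\mathrm{Aut}(D)$ acts on every definable set $X$, with finitely many orbits on each $X^k$. By (D1), a relation on definable sets is definable if, and only if, it is invariant under this action. By (D3), first-order statements about definable sets and relations are decidable.

An instance of the *isomorphism problem* consists of a signature $\sigma$ and two structures of the same signature, both definable with parameters over a $\sigma$-domain. The question is whether they are isomorphic. The isomorphism is not required to be definable.

## 3 Some Facts about Definable Structures

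We first show why the two approximations from the introduction do not solve the problem.

**Example 1.** Let $D=(\mathbb Q,<)$. The sets $D^2$ and $D$, without any relations, are isomorphic. A map $D^2\to D$ that is definable with parameters sends $(a,b)$ to $a$, to $b$, or to a parameter, since any other value can be moved by an automorphism that fixes these. So it maps $S^2$ into $S$ for every finite set $S$ containing the parameters, and it is not injective.

On the other hand, $(\mathbb Q,<)$ and its extension by a least element embed into each other, but are not isomorphic.

Every definable structure $M$, with or without parameters, is finite or $\omega$-categorical by the Ryll-Nardzewski theorem [9]. Hence two such structures are isomorphic if, and only if, they satisfy the same sentences. Moreover, a relation is first-order definable in $M$ if, and only if, it is invariant under $\mathrm{Aut}(M)$. In particular, non-isomorphism is semi-decidable. The difficulty is to certify isomorphism.

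**Proposition 2.** *The isomorphism problem reduces to the case where both structures are non-empty, use no parameters, have the same number $n\ge1$ of registers, and have equality as their relation $\approx$.*

*Proof.* Emptiness is decidable, so suppose that both structures are non-empty. Let $M$ be one of them, with parameters $\bar c$. For every $\bar c'$ with the atomic type of $\bar c$, the same formulas define a structure $M_{\bar c'}$. It is isomorphic to $M$ by (D1).

Let $\widehat M$ consist of all $(u,\bar c',e,e')$, where $u$ is a representative for $M_{\bar c'}$ and $e,e'\in D$. Let $E_1$ relate elements with the same $(\bar c',e)$. Let $E_2$ relate $E_1$-related elements whose representatives are equivalent. An original relation holds on a tuple of $\widehat M$ if its entries are $E_1$-related and the relation holds on the corresponding tuple of $M_{\bar c'}$.

Thus $\widehat M$ consists of $\aleph_0$ copies of $M$, marked by $E_1$, in which each element is replaced by $\aleph_0$ copies, marked by $E_2$. So the isomorphism types of $M$ and $\widehat M$ determine each other. The numbers of registers can be made equal by adding further registers like $e'$. ∎

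From now on we fix $\sigma$ and two descriptions $\mathcal A$ and $\mathcal B$ as in Proposition 2. The letter $\mathcal C$ stands for either of them. The formulas of $\mathcal C$ can be evaluated in any $\sigma$-domain $K$. This gives a structure $\mathcal C(K)$ whose universe is a subset of $\mathit{Loc}\times K^n$. Up to isomorphism, it does not depend on $K$.

Rounds of the back-and-forth game correspond to blocks of quantifiers. Let $\Sigma_0=\Pi_0$ be the quantifier-free formulas. A $\Sigma_{r+1}$-formula is a $\Pi_r$-formula preceded by a possibly empty block of existential quantifiers, and $\Pi_{r+1}$ is defined dually. For tuples $\bar a$ in $M$ and $\bar b$ in $N$ of the same length, possibly zero, write
$$\bar a\le_r\bar b$$
if every $\Sigma_{r+1}$-formula that holds of $\bar a$ in $M$ holds of $\bar b$ in $N$.

A map $f\colon M\to N$ is *$r$-elementary* if it preserves all $\Pi_r$-formulas, and *elementary* if this holds for every $r$. The $0$-elementary maps are the embeddings. An $r$-elementary map also preserves $\Sigma_{r+1}$-formulas, and these are the negations of $\Pi_{r+1}$-formulas. Therefore
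$$f\text{ is $r$-elementary}\iff \bar a\le_r f(\bar a)\text{ for all }\bar a,\tag{1}$$
$$f\text{ is $(r+1)$-elementary}\iff f(\bar a)\le_r\bar a\text{ for all }\bar a.\tag{2}$$

**Proposition 3.** *Let $\bar a$ and $\bar b$ be tuples in definable structures $M$ and $N$. If $\bar a\le_r\bar b$, then some $r$-elementary map $M\to N$ sends $\bar a$ to $\bar b$.*

*Proof.* We claim that for each $c\in M$ there is $c'\in N$ with $\bar ac\le_r\bar bc'$. Otherwise, choose for each $c'$ a $\Sigma_{r+1}$-formula that holds of $\bar ac$ and fails of $\bar bc'$. The tuples $\bar bc'$ lie in finitely many orbits of $\mathrm{Aut}(N)$, so finitely many formulas $\varphi_i$ suffice. Then $\exists y\bigwedge_i\varphi_i(\bar x,y)$ is equivalent to a $\Sigma_{r+1}$-formula, holds of $\bar a$, and fails of $\bar b$. This is a contradiction.

Now apply the claim along an enumeration of $M$, and use (1). ∎

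**Proposition 4.** *If $g$ is $r$-elementary and $g\circ f$ is elementary, then $f$ is $(r+1)$-elementary.*

*Proof.* For every $\bar a$ we have $f(\bar a)\le_r g(f(\bar a))\le_r\bar a$. Apply (2). ∎

In the next section we compute a number $t$ such that any $t$-elementary map from $\mathcal A(D)$ to $\mathcal B(D)$ proves the two structures isomorphic. We then use Proposition 4 to give finite certificates for such maps.

## 4 The Isomorphism Problem for Definable Structures

### 4.1 Types

Let $m$ be the maximum of $2$ and the arities in $\sigma$. For equality, order and the random graph, $m=2$.

The *type* $\mathrm{tp}(\bar a)$ of a $k$-tuple $\bar a$ in $\mathcal C(K)$ consists of its $k$ locations and the atomic type of its $kn$ data. We call it a *$k$-type of $\mathcal C$*. The next two facts follow from the definition and (D1).

- **(T1)** For each $k$ there are finitely many $k$-types. The type of a tuple is determined by the types of the $m$-tuples formed from its entries.
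- **(T2)** Tuples in $\mathcal C(K)$ and $\mathcal C(K')$ have the same type if, and only if, an isomorphism $K\to K'$ sends one to the other. In that case they satisfy the same formulas.

In particular, a map $\mathcal C(K)\to\mathcal C(K')$ that preserves types is elementary.

Let $X$ be a non-empty definable set over a $\rho$-domain $D$, where $\rho$ may differ from $\sigma$. A map $h\colon X\to\mathcal C(K)$ is *canonical* if $\mathrm{tp}(h(\bar x))$ depends only on the $\mathrm{Aut}(D)$-orbit of $\bar x$. A *table* is a function from the orbits of $X^m$ to the $m$-types of $\mathcal C$. There are finitely many tables. Every canonical map has a table, and by (T1) this table determines $\mathrm{tp}(h(\bar x))$ for tuples of every length.

A *constraint* $\Phi$ assigns to each finite tuple $\bar x$ in $X$ a set $\Phi(\bar x)$ of types of $\mathcal C$, and this set depends only on the orbit of $\bar x$. A partial map $h$ *satisfies* $\Phi$ if $\mathrm{tp}(h(\bar x))\in\Phi(\bar x)$ for all tuples $\bar x$ in its domain.

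We use the following result, which for $\rho=\emptyset$ is Ramsey's theorem.

**Theorem 6** (Abramson and Harrington [1], Nešetřil and Rödl [16]). *For all finite ordered $\rho$-structures $P,S$ and every $c\in\mathbb N$, there is a finite ordered $\rho$-structure $T$ with the following property. For every colouring of the copies of $P$ in $T$ with $c$ colours, $T$ contains a copy of $S$ in which all copies of $P$ have the same colour.*

**Proposition 7.** *Let $\Phi$ be a constraint and $K$ a $\sigma$-domain. If every finite subset of $X$ has a map to $\mathcal C(K)$ that satisfies $\Phi$, then some canonical map $X\to\mathcal C(K)$ satisfies $\Phi$.*

*Proof.* Let $X$ have $d$ registers. For finite $S\subseteq D$, let $X[S]$ be the finite set of elements that have a representative with all data in $S$. The *shape* of a tuple of representatives consists of its locations and the atomic type of its data.

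Fix a finite set $S$. For any finite $T\subseteq D$, take a map $h$ on $X[T]$ that satisfies $\Phi$. Colour each $V\subseteq T$ of size at most $md$ by the following function: to every $m$-tuple of representatives with data in $V$, it assigns the type of the image under $h$. Here a representative is named by its location and by the positions of its data in the increasing enumeration of $V$. The number of colours is therefore bounded independently of $T$.

Apply Theorem 6 successively to the finitely many ordered $\rho$-structures of size at most $md$, and embed the result in $D$. This gives a set $T$ that contains a copy $S'$ of $S$ in which isomorphic subsets of size at most $md$ have the same colour. By (D1), some $\gamma\in\mathrm{Aut}(D)$ maps $S$ onto $S'$. The map $h_S=h\circ\gamma$ on $X[S]$ satisfies $\Phi$. Moreover, for $m$-tuples of representatives with data in $S$, the type of the image under $h_S$ is a function of the shape.

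Let $S_1\subseteq S_2\subseteq\cdots$ be finite sets with union $D$. There are finitely many partial functions from shapes to $m$-types. After passing to a subsequence, all the maps $h_{S_i}$ use the same one. By (T1), $h_{S_i}$ and $h_{S_{i+1}}$ then give the same type to a tuple that enumerates $X[S_i]$. By (T2), we can successively compose the maps with automorphisms of $K$ so that each extends the previous one. Their union is canonical and satisfies $\Phi$. ∎

### 4.2 Collapsing Maps

In this subsection $D$ is a $\sigma$-domain and $M=\mathcal C(D)$. By (T2), the orbits of $M^m$ are the $m$-types of $\mathcal C$. So the table $e^*$ of a canonical map $e\colon M\to M$ is a function from $m$-types to $m$-types. A composition of canonical maps $M\to M$ is canonical, and its table is the composition of the tables.

The *width* of $e$ is the number of values of $e^*$. The more types $e$ merges, the smaller its width. Let $w_r$ be the least width of a canonical $r$-elementary map $M\to M$. This is well defined, since the identity is such a map. A canonical $r$-elementary map of width $w_r$ is *maximally collapsed at level $r$*.

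A tuple $\bar a$ in $M$ is *$r$-maximal* if $\bar a\le_r\bar b$ implies $\bar b\le_r\bar a$ for all $\bar b$ in $M$. This depends only on the type of $\bar a$. Note that if $\bar a$ is $r$-maximal and $\bar a\le_r\bar b$, then $\bar b$ is $r$-maximal too.

**Lemma 8.** *For every $r$ there is a canonical $r$-elementary map $u\colon M\to M$ that sends every tuple to an $r$-maximal tuple.*

*Proof.* We first show that a tuple $\bar a'$ formed from entries of an $r$-maximal tuple $\bar a$ is $r$-maximal. Let $\bar a'\le_r\bar b'$. By Proposition 3, some $r$-elementary $f\colon M\to M$ sends $\bar a'$ to $\bar b'$. Then $\bar a\le_r f(\bar a)$, and so $f(\bar a)\le_r\bar a$. Restricting to the chosen entries gives $\bar b'\le_r\bar a'$.

Let $\Phi(\bar a)$ be the set of types of the $r$-maximal tuples $\bar b$ with $\bar a\le_r\bar b$. This is a constraint. Let $\bar a$ enumerate a finite subset of $M$. There are finitely many types of this length, so $\bar a\le_r\bar b$ for some $r$-maximal $\bar b$. By the first paragraph, the map $\bar a\mapsto\bar b$ satisfies $\Phi$. Proposition 7 now yields $u$, which is $r$-elementary by (1). ∎

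Width refers only to $m$-tuples, but it controls tuples of every length.

**Proposition 9.** *If $e$ is maximally collapsed at level $r$, then $e(\bar a)$ is $r$-maximal for every tuple $\bar a$.*

*Proof.* Let $u$ be as in Lemma 8, and let $Z$ be the set of values of $e^*$. The map $e\circ u\circ e$ is canonical and $r$-elementary. Its table has the set of values $e^*(u^*(Z))\subseteq Z$. By minimality of the width, this set is all of $Z$. So $e^*\circ u^*$ permutes $Z$, and for some $q\ge1$,
$$(e^*\circ u^*)^q\circ e^*=e^*.$$
By (T1), $e(\bar a)$ has the same type as $(e\circ u)^q(e(\bar a))$. The latter tuple has the form $e(u(\bar c))$. It is $r$-maximal, because $u(\bar c)$ is $r$-maximal and $u(\bar c)\le_r e(u(\bar c))$. ∎

For the rest of the paper, let $t$ be the larger of the numbers of $m$-types of $\mathcal A$ and of $\mathcal B$.

**Proposition 10.** *Every $(t-1)$-elementary map $M\to M$ is elementary.*

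*Proof.* We have $1\le w_0\le w_1\le\dots\le w_t\le t$. Hence $w_r=w_{r+1}$ for some $r\le t-1$. Let $e$ be maximally collapsed at level $r+1$. Then $e$ is also maximally collapsed at level $r$. For every $\bar a$, the tuple $e(\bar a)$ is $r$-maximal by Proposition 9, and $e(\bar a)\le_r\bar a$ by (2). So every tuple in $M$ is $r$-maximal.

We show by induction on $s\ge r$ that all $r$-elementary maps $M\to M$ are $s$-elementary. The case $s=r$ is trivial. For the step, let $f$ be $r$-elementary and let $\bar a$ be a tuple. Since $\bar a$ is $r$-maximal, $f(\bar a)\le_r\bar a$. By Proposition 3, some $r$-elementary $g\colon M\to M$ sends $f(\bar a)$ to $\bar a$. By the induction hypothesis $g$ is $s$-elementary, so $f(\bar a)\le_s\bar a$. By (2), $f$ is $(s+1)$-elementary. ∎

**Corollary 11.** *If there is a $t$-elementary map $f\colon\mathcal A(K)\to\mathcal B(L)$ for some $\sigma$-domains $K,L$, then $\mathcal A(K)\cong\mathcal B(L)$.*

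*Proof.* Apply (2) and Proposition 3 to the empty tuple. This gives a $(t-1)$-elementary map $g\colon\mathcal B(L)\to\mathcal A(K)$. By Proposition 10, both $g\circ f$ and $f\circ g$ are elementary. By Proposition 4, whenever one of $f,g$ is $s$-elementary, the other is $(s+1)$-elementary. Hence $f$ is elementary. The two structures thus satisfy the same sentences, and so they are isomorphic. ∎

### 4.3 Abstract Chains

A *chain* is a sequence of embeddings
$$M_0\xrightarrow{f_0}M_1\xrightarrow{f_1}\cdots\xrightarrow{f_t}M_{t+1}$$
such that, for some $\sigma$-domains $K_0,\dots,K_{t+1}$:

- $M_i=\mathcal A(K_i)$ for even $i$, and $M_i=\mathcal B(K_i)$ for odd $i$;
- every composition $f_{i+1}\circ f_i$ preserves types.

By Proposition 4 and downward induction on $i$, the map $f_i$ in a chain is $(t-i)$-elementary. By Corollary 11, a chain therefore certifies isomorphism.

We want chains whose maps are definable. Example 1 shows that this is impossible if all $K_i$ are the same domain. It also suggests a remedy: with the lexicographic order, $\mathbb Q^2$ is itself an $\emptyset$-domain. We thus allow each $K_i$ to be a definable structure. The next two lemmas supply enough such domains. The first is a standard fact on supports (compare [5]), and is needed only when $\sigma\ne\emptyset$.

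A finite set $S\subseteq D$ *supports* an element $x$ of a definable set if every automorphism that fixes $S$ pointwise also fixes $x$.

**Lemma 12.** *Every element $x$ of a definable set over a $\rho$-domain $D$ has a least support.*

*Proof.* The data of a representative support $x$. So it suffices to show that if $S$ and $T$ support $x$ and $a\in S\setminus T$, then $S_0=S\setminus\{a\}$ supports $x$.

Let $G$ be the pointwise stabiliser of $S_0$. For $\gamma\in G$, the element $\gamma x$ depends only on $b=\gamma a$, because $S$ supports $x$. Call this element $x_b$. Then $\gamma x_b=x_{\gamma b}$ for all $\gamma\in G$. Moreover, $x_b=x$ whenever $b$ has the atomic type of $a$ over $S_0\cup T$, because $T$ supports $x$.

Let $b<b'$ lie in the $G$-orbit of $a$. We want $c<c'$ that each have the atomic type of $a$ over $S_0\cup T$, and such that $(c,c')$ has the atomic type of $(b,b')$ over $S_0$. These requirements agree where they overlap, and they place $c$ and $c'$ in the same gap of $S_0\cup T$. So the extension property provides $c$ and $c'$.

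Now $x_c=x=x_{c'}$, and an element of $G$ sends $(c,c')$ to $(b,b')$. Hence $x_b=x_{b'}$. Thus all $x_b$ equal $x_a=x$, and $G$ fixes $x$. ∎

Let the *code* of $x$ be its least support, listed in increasing order. The code of $\gamma x$ is the image under $\gamma$ of the code of $x$. Consequently, an element is determined by its orbit and its code. Codes are computable, since $S$ supports $x$ exactly when replacing the data of a representative by any tuple of the same atomic type over $S$ gives another representative of $x$.

**Lemma 13.** *Let $Y$ be a non-empty ordered $\sigma$-structure that is definable over a $\rho$-domain $D$. One can compute a signature $\rho'\supseteq\rho$ and a $\sigma$-domain $L$, definable over an expansion of $D$ to a $\rho'$-domain $D'$, that contains $Y$ as a definable substructure. If $\sigma=\emptyset$, then $\rho'=\rho$, and $L$ has one more register than $Y$ and three times as many locations.*

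*Proof.* Let $L=Y\cup(Y\times\{-,+\}\times D)$. Order $L$ by replacing each $y\in Y$ with a block: first the elements $(y,-,d)$ in the order of $d$, then $y$, then the elements $(y,+,d)$ in the order of $d$.

Every gap of a finite subset of $L$, including the unbounded gaps, contains a set $\{y\}\times\{\varepsilon\}\times J$, where $J$ is a non-empty open interval of $D$. Indeed, such a set can be found immediately above or below any given element. So $L$ is dense and has no endpoints. This completes the proof when $\sigma=\emptyset$.

In general, we must define each $R\in\sigma$, say of arity $p$, on the tuples that do not lie entirely in $Y$. For each sequence $\bar O=(O_1,\dots,O_p)$ of $\mathrm{Aut}(D)$-orbits of $L$, not all contained in $Y$, add a new symbol $R_{\bar O}$ to $\rho$. Its arity is the sum of the code lengths of these orbits. Let $\rho'$ be the resulting signature, and obtain $D'$ from (D2). For $u_i\in O_i$, let $R(u_1,\dots,u_p)$ hold if $R_{\bar O}$ holds in $D'$ on the concatenation of the codes of $u_1,\dots,u_p$.

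It remains to check the extension property. Consider a finite set $F\subseteq L$ and a one-point extension of it. Choose $y,\varepsilon,J$ as above for the gap of the new point. Let $S\subseteq D$ be a finite set containing the endpoints of $J$, if any, and the codes of $y$ and of all elements of $F$. Fix $d_0\in J\setminus S$.

Let $d$ range over the data that have the atomic type of $d_0$ over $S$ in $D$. The elements $u_d=(y,\varepsilon,d)$ all lie in the required gap and in one $\mathrm{Aut}(D)$-orbit. Their codes consist of $d$ and elements of $S$, in the same arrangement for every $d$.

Each statement $R(\dots)$ about $F\cup\{u_d\}$ that mentions $u_d$ is thus decided by one statement $R_{\bar O}(\dots)$ about $S\cup\{d\}$ that mentions $d$. Distinct statements of the first kind give distinct statements of the second kind, since orbit and code determine an element. By the extension property of $D'$, we can choose $d$ so that all of them have the required truth values. ∎

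We can now turn a table into a definable map.

**Proposition 14.** *There is an algorithm that takes a non-empty definable set $X$ over a $\rho$-domain $D$ and a table $\beta$ for $X$ and $\mathcal C$. It either rejects, or returns a $\sigma$-domain $L$ and a map $f\colon X\to\mathcal C(L)$, both definable over a domain $D'$ that expands $D$. If $\beta$ is the table of a canonical map $h$, then it does not reject, and $\mathrm{tp}(f(\bar x))=\mathrm{tp}(h(\bar x))$ for all $\bar x$.*

*Proof.* Regard $(x,i)\in X\times\{1,\dots,n\}$ as a name for register $i$ of the image of $x$. Let $R$ be $=$, $<$, or a symbol of $\sigma$, of arity $p\le m$. Declare that $R$ holds on $(x_1,i_1),\dots,(x_p,i_p)$ if the type that $\beta$ assigns to the $m$-tuple $(x_1,\dots,x_p,x_p,\dots,x_p)$ asserts $R$ of the corresponding registers. These relations are definable.

Reject unless the relation declared for $=$ is an equivalence, all other relations respect it, and $<$ induces a strict linear order on the quotient $Y$. Apply Lemma 13 to $Y$ to obtain $D'$ and $L$. Put
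$$f(x)=\bigl(\ell_x,[x,1],\dots,[x,n]\bigr),$$
where brackets denote equivalence classes and $\ell_x$ is the first location in the type assigned to $(x,\dots,x)$. Reject unless $f(x)\in\mathcal C(L)$ for all $x$. All these tests are first-order, and hence decidable.

Suppose that $\beta$ is the table of a canonical map $h\colon X\to\mathcal C(K)$. The declared relations are then the relations of $K$ on the named registers. So the first tests succeed, and sending $[x,i]$ to register $i$ of $h(x)$ embeds $Y$ in $K$. It follows that $f(\bar x)$ and $h(\bar x)$ have the same locations and the same atomic type. By (D3), the last test succeeds as well. ∎

Start with a $\sigma$-domain $D$, and put $D_0=K_0=D$ and $M_0=\mathcal A(D)$. Suppose that $M_i$ is definable over $D_i$. Choose a table $\beta_i$ for $M_i$ and the description that comes next in a chain. Unless it rejects, the algorithm of Proposition 14 gives $D_{i+1}$, $K_{i+1}$ and $f_i\colon M_i\to M_{i+1}$. The structure $M_{i+1}$ is definable over $D_{i+1}$, by substituting the formulas of $K_{i+1}$ into its description. Everything constructed earlier is definable over $D_{i+1}$ as well.

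We call $(\beta_0,\dots,\beta_t)$ an *abstract chain* if no step rejects and the maps $f_0,\dots,f_t$ form a chain.

**Proposition 15.** *$\mathcal A(D)\cong\mathcal B(D)$ if, and only if, there is an abstract chain.*

*Proof.* We have seen that a chain certifies isomorphism. Conversely, suppose that the structures are isomorphic. We choose the tables in turn, so that $f_i$ is $(t-i)$-elementary and consecutive maps compose to a map that preserves types.

For $\bar a$ in $M_0$, let $\Phi(\bar a)$ be the set of types of the tuples $\bar b$ in $\mathcal B(D)$ with $\bar a\le_t\bar b$. An isomorphism satisfies this constraint. By Proposition 7, so does a canonical map. Let $\beta_0$ be its table. By Proposition 14, $f_0$ satisfies $\Phi$ too. So $f_0$ is $t$-elementary, by (T2) and (1).

Now let $i<t$, suppose that $f_i$ has been constructed, and put $r=t-i-1$. For $\bar b$ in $M_{i+1}$, let $\Phi(\bar b)$ be the set of types of the tuples $\bar c$ in $M_i$ such that

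- $\bar b\le_r\bar c$, and
- if $\bar b=f_i(\bar a)$ for some $\bar a$, then $\mathrm{tp}(\bar c)=\mathrm{tp}(\bar a)$.

The group $\mathrm{Aut}(D_{i+1})$ acts by automorphisms on $K_i$ and $K_{i+1}$, so it preserves types in $M_i$ and $M_{i+1}$. It also commutes with the definable map $f_i$. Hence $\Phi(\bar b)$ depends only on the orbit of $\bar b$, and $\Phi$ is a constraint.

Let $F\subseteq M_{i+1}$ be finite, and let $\bar a$ enumerate the finite set $f_i^{-1}(F)$. Since $f_i$ is $(r+1)$-elementary, $f_i(\bar a)\le_r\bar a$. By Proposition 3, some $r$-elementary map $M_{i+1}\to M_i$ sends $f_i(\bar a)$ to $\bar a$. Its restriction to $F$ satisfies $\Phi$.

By Proposition 7, a canonical map satisfies $\Phi$. Let $\beta_{i+1}$ be its table. By Proposition 14, $f_{i+1}$ satisfies $\Phi$. The first condition makes $f_{i+1}$ $r$-elementary, and in particular an embedding. The second makes $f_{i+1}\circ f_i$ preserve types. ∎

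The main result follows.

**Theorem 16.** *The isomorphism problem is decidable for structures definable with parameters over a $\sigma$-domain, where $\sigma$ is part of the input. For data with equality and for ordered data, it is in 3-NEXPTIME. If moreover the numbers of registers and parameters are fixed, it is in 2-NEXPTIME.*

*Proof.* Apply Proposition 2, compute $t$, and search for an abstract chain. Each of the $t+1$ steps offers finitely many tables. It is a first-order statement over $D_{t+1}$ that $f_i$ is an embedding. The same holds for the statement that $f_{i+1}\circ f_i$ preserves $m$-types, which suffices by (T1). So the search is effective. It is correct by Proposition 15.

For the bounds, let $\sigma=\emptyset$. Then $m=2$ and every $D_i$ is $(\mathbb Q,<)$. Proposition 2 enlarges the input only polynomially, and it gives a fixed $n$ if the original numbers of registers and parameters are fixed. Let $\mu$ be the size of the resulting input, and let $\lambda\le\mu$ bound its numbers of locations. There are at most $k^k$ atomic types of $k$ rationals, so
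$$t\le\lambda^2(2n)^{2n}.$$

Let $K_i$ have $d_i$ registers and $\lambda_i$ locations, so that $d_0=\lambda_0=1$. Then $M_i$ has $nd_i$ registers and at most $\lambda\lambda_i^n$ locations. The constructions in Proposition 14 and Lemma 13 give
$$d_{i+1}=nd_i+1,\qquad \lambda_{i+1}\le 3n\lambda\,\lambda_i^{\,n}.$$
For $i\le t+1$, both $d_i$ and $\log_2\lambda_i$ are therefore at most $W=(n+1)^{t+1}\log_2(3n\lambda)$.

Each relation, table and test in the algorithm involves a number of elements of the domains $K_i$ that is polynomial in $\mu$. Store relations and tables as lists indexed by locations and atomic types. These lists have length $2^{\mathrm{poly}(\mu,W)}$, and Boolean operations and projections take time polynomial in this bound. An abstract chain can thus be guessed and checked in time $2^{\mathrm{poly}(\mu,W)}$. Finally, $W$ is at most doubly exponential in $\mu$, and singly exponential if $n$ is fixed. ∎

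The theorem extends to infinite signatures. A *definable signature* $\Theta$ consists of definable sets $\Theta_p$ of symbols of arity $p$, for finitely many $p$. A definable $\Theta$-structure $M$ is given by definable subsets of the sets $\Theta_p\times M^p$. An example is the state space of a register automaton, with one transition relation for each input letter and datum. For such signatures the homomorphism problem is undecidable [13].

**Corollary 17.** *The following problems are decidable for inputs definable with parameters over a $\sigma$-domain $D$.*

1. *Given $M$ and tuples $\bar a,\bar b$, does an automorphism of $M$ send $\bar a$ to $\bar b$?*
2. *Given $M$ and $R\subseteq M^k$, is $R$ first-order definable in $M$ without parameters?*
3. *Are two given structures over the same definable signature isomorphic?*

*Proof.* (1) Mark the entries of each tuple by unary predicates, and test the two expansions of $M$ for isomorphism.

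(2) The stabiliser in $\mathrm{Aut}(D)$ of all parameters preserves $M$ and $R$, and has finitely many orbits on $M^k$. Choose a tuple from each orbit. Then $R$ is invariant under $\mathrm{Aut}(M)$ if, and only if, no automorphism of $M$ sends a chosen tuple inside $R$ to a chosen tuple outside $R$. Apply (1).

(3) For a $\Theta$-structure $M$, let $M^+$ have universe $M\sqcup\Theta\sqcup D$ and the following finitely many relations:

- a predicate for each of the three parts, and for each parameter in the input;
- the relations of $D$;
- for each location $\ell$ of $\Theta$, the relation "$(\ell,\bar d)$ represents the symbol $\theta$";
- the given subsets of $\Theta_p\times M^p$.

An isomorphism $M\to N$ extends by the identity to an isomorphism $M^+\to N^+$. Conversely, let $f\colon M^+\to N^+$ be an isomorphism. Its restriction $\gamma$ to $D$ is an automorphism that fixes the parameters, and $f$ acts on $\Theta$ as $\gamma$ does. Since $\gamma$ also acts as an automorphism of $N^+$, the map $\gamma^{-1}\circ f$ is an isomorphism that fixes every symbol. It restricts to an isomorphism $M\to N$. Now apply Theorem 16 to $M^+$ and $N^+$. ∎

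## 5 Open Problems

Our upper bounds may be far from optimal. The isomorphism problem inherits PSPACE-hardness from the first-order theory of equality, and we know of no stronger lower bound. One exponential in Theorem 16 arises because each round multiplies the number of registers by $n$. Another comes from the number $t$ of rounds, and we do not know whether exponentially many rounds are ever needed.

Other data domains raise further questions.

- The question of Bodirsky, Pinsker and Tsankov [3] concerns all finitely bounded homogeneous Ramsey structures. Corollary 17 answers it only for structures definable over $\sigma$-domains. Sections 4.1 and 4.2 use only homogeneity in a finite signature, a linear order and the Ramsey property, so the bound on the number of rounds holds in general. What is missing is a substitute for Lemma 13.
- Natural test cases are the generic partial order and the generic triangle-free graph. There the relations of a new point cannot be chosen independently of each other, as they are in Lemma 13.
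- One may also ask whether two definable structures have isomorphic automorphism groups, as permutation groups. Corollary 17 decides equality of these groups when both structures have the same universe. It leaves open the case where a bijection between the universes must also be found.
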